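\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cC}{\mathcal C}

\title{On the separation of steady boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady planar Navier--Stokes flows past a smooth obstacle, with the no-slip condition and no body force. We prove that they cannot converge to the potential flow as the viscosity $\nu$ vanishes, as long as velocity, pressure and total vorticity stay bounded. If only velocity and pressure are bounded, the $L^2$ rate $\nu^{1/4}$ of Prandtl's ansatz is still impossible. The obstacle is arbitrary, and the boundary layer may have any profile, with or without reverse flow. The cause is that the pressure on the body cannot climb back to its stagnation value. The proof rests on energy balances in the level sets of the Bernoulli head, and makes no use of the Prandtl equation.
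\end{abstract}

\section{Introduction}

Boundary layer theory was introduced by Prandtl \cite{Pr} to explain why a slightly viscous fluid does not pass an obstacle in the way d'Alembert's potential flow does. Let $K\subset\R^2$ be the closure of a smooth Jordan domain. In a region $\Omega$ surrounding $K$, consider smooth solutions of
\begin{equation}\label{NS}
\left\{
\begin{aligned}
u^\nu\cdot\na u^\nu+\na p^\nu-\nu\Delta u^\nu&=0,\qquad \dv u^\nu=0\quad\text{in }\Omega,\\
u^\nu|_{\pa K}&=0.
\end{aligned}
\right.
\end{equation}
We call \emph{d'Alembert flow} a field $P\not\equiv0$, smooth on $\overline\Omega$, divergence free, irrotational and tangent to $\pa K$, that vanishes at two or more points of $\pa K$. The last condition is automatic when there is no circulation, because the potential has a maximum and a minimum on $\pa K$. The associated pressure is $p_P=-|P|^2/2$.

\medskip
If the boundary layer stayed attached, one would have, apart from a thin wake,
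\begin{equation}\label{ansatz}
u^\nu\approx P+u^{BL}\bigl(s,d/\sqrt\nu\bigr),\qquad p^\nu\approx p_P,
\end{equation}
where $s$ is the arc length along $\pa K$ and $d$ is the distance to $K$. In such a description, velocity and pressure are bounded, the vorticity $\om^\nu$ is bounded in $L^1$, and $\|u^\nu-P\|_{L^2}=O(\nu^{1/4})$. The first two features are far more general than \eqref{ansatz}. They are shared by layers of any other thickness, by nested layers and by thin recirculation bubbles. Prandtl claimed that the layer \emph{separates}, and changes the flow at leading order. His claim is supported by computations \cite{Fo} and by formal asymptotics \cite{Ch,SRSK}.

\medskip
Most rigorous work on \eqref{ansatz} concerns the evolution problem. There, the ansatz is valid for short times if the data are analytic \cite{SC}, or irrotational near the wall \cite{Ma}, and it is unstable in Sobolev spaces \cite{Gr,GN}. G\'erard-Varet and Dormy \cite{GD} showed that the Prandtl equation itself is linearly ill-posed; see \cite{DG,DK} for the Gevrey setting. They point to separation as a limitation of the ansatz, and leave open its relevance in $L^p$. These two questions are our starting point. For steady flows, the available results are mainly of two types.
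\begin{description}
\item[i)] The expansion has been justified for attached layers: see \cite{GM,GI,IM}.
\item[ii)] Forward-flowing solutions of the Prandtl equation break down under an adverse pressure gradient \cite{Go,MS,E,SWZ}, with a singularity that is studied in \cite{DM,DGIM}.
\end{description}
Restrictions of Prandtl--Batchelor type on steady limits can be found in \cite{GXX}.

The results in ii) do not imply separation for \eqref{NS}. The breakdown of the Prandtl equation might be repaired on a smaller scale, by reverse flow and reattachment, with no trace in the limit. This is what formal theory predicts for short bubbles \cite{SRSK}. \emph{We show here that no such repair can carry the layer to the rear of a smooth body, within the bounds listed above.} We know of no earlier proof of this fact for the Navier--Stokes equations.

\medskip
Some condition must express that the body sits in a uniform stream. We formulate it with the \emph{head} $H=p+|u|^2/2$, in two settings.
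\begin{description}
\item[(a) Wind tunnel.] The domain is $\Omega=\bigl((-L,L)\times(-L',L')\bigr)\setminus K$, with $K$ inside the rectangle. At the inlet $x_1=-L$, we prescribe $H=0$ and $u_2=0$, as in \cite{CMP}. On the side walls, $u_2=\om=0$. At the outlet $x_1=L$, $u_1$ is a given nonnegative profile and $\om=0$.
\item[(b) Free stream.] The domain is $\Omega=B_{3R}\setminus K$, with $K\subset B_R$, and no outer boundary condition is imposed. For instance, $u^\nu$ may be the restriction of a solution in $\R^2\setminus K$. We assume that each circle $|x|=r$, $R\le r\le 2R$, is the union of two arcs, with $u^\nu\cdot x\le0$ on the first and $u^\nu\cdot x\ge0$ on the second. We also assume that the supremum of $|H^\nu|$ over all the first arcs tends to $0$.
\end{description}
In both settings, solutions are taken smooth on $\overline\Omega$. For large $R$, the assumptions of (b) hold if $(u^\nu,p^\nu)$ is $C^1$-close to the exterior potential flow on the annulus $R\le|x|\le2R$ outside a narrow wake, with an error tending to zero, and if this part of the wake contains no reverse flow. Our main result is the following.

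\begin{theorem}\label{th1} {\bf (Separation)}

\smallskip\noindent
Let $(u^\nu,p^\nu)$, $\nu\to0$, be a sequence of solutions of \eqref{NS} in setting (a) or (b), bounded in $L^\infty(\Omega)$. Let $P$ be any d'Alembert flow.
\begin{description}
\item[i)] If $\om^\nu$ is bounded in $L^1(\Omega)$, then
$$\liminf_{\nu\to0}\ \Bigl(\|u^\nu-P\|_{L^2(\Omega)}+\|p^\nu-p_P\|_{L^2(\Omega)}\Bigr)>0 .$$
\item[ii)] With no assumption on the vorticity, if $p^\nu\to p_P$ in $L^2(\Omega)$, then
$$\lim_{\nu\to0}\ \nu^{-1/4}\,\|u^\nu-P\|_{L^2(\Omega)}=+\infty .$$
\end{description}
\end{theorem}

Part i) is a failure of the steady inviscid limit in the energy norm. Part ii) contradicts the scaling of \eqref{ansatz} in $L^2$, hence in $L^r$ for $1\le r\le 2$. The solutions are not specially constructed, and no perturbation or force is used.

\medskip
Theorem \ref{th1} comes from a property of the wall pressure, which holds whatever the limit flow may be. From now on we drop the index $\nu$. We write
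$$u=\na^\perp\psi,\qquad \na^\perp=(\pa_2,-\pa_1),\qquad \psi|_{\pa K}=0,\qquad \om=\Delta\psi .$$
Let $D$ be a disc or a rectangle, possibly depending on $\nu$, that lies in a fixed ball and contains a fixed neighborhood of $K$. Let $\Sigma=\pa D$ be split into two closed arcs $\Sigma^-$ and $\Sigma^+$, with outward normal $n$ and tangent $\tau=(-n_2,n_1)$. A sequence of smooth solutions on $\Omega=D\setminus K$ is called \emph{admissible} if, for some $M,N\ge1$:
\begin{description}
\item[(A1)] $|u|+|p|\le M$.
\item[(A2)] $u\cdot n\ge0$ on $\Sigma^+$, and $\sup_{\Sigma^-}|H|\to0$. On $\Sigma^-$, either $u\cdot n\le0$ throughout or $H\equiv0$.
\item[(A3)] $m(\Sigma)=o(\nu^{-1/2})$, where $m$ is the measure on $\Sigma$ with density $|\om\,u\cdot\tau|$ on $\Sigma^-$ and $|\om|+\nu|\pa_\tau\om|$ on $\Sigma^+$.
\item[(A4)] $\displaystyle\int_{\{|\psi|<\lambda\}}|u|^2\le N\lambda$ for all $\lambda\ge\sqrt\nu$.
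\end{description}
In the wind tunnel, $m=0$. By the coarea formula, (A4) is an averaged bound on the circulation along streamlines.

\begin{theorem}\label{th2} {\bf (No recovery of the stagnation pressure)}

\smallskip\noindent
For every $\delta>0$ there is $\eta>0$, depending only on $\delta$, $M$, $N$ and the geometry, with the following property. Let $q$ be a weak-$*$ limit in $L^\infty(\pa K)$ of the wall pressures of an admissible sequence. Let $J_1,J_2$ be disjoint closed arcs of $\pa K$, each containing a set of positive measure on which $q>-\eta$. Then one of the two components $I$ of $\pa K\setminus(J_1\cup J_2)$ satisfies
$$\int_I\max(-q,0)\,ds\le\delta .$$
\end{theorem}

Thus, if the pressure drops on both sides of the nose, the base pressure stays below the stagnation pressure by an amount that does not vanish with $\nu$.

\medskip
These statements fall short of an unconditional separation theorem. We assume the $L^\infty$ bounds and do not derive them. Nor do we exclude a sequence that converges to $P$ more slowly than $\nu^{1/4}$ while its total vorticity blows up. The theorems are a priori statements, and the existence of steady solutions is not discussed.

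\medskip
Section \ref{sec2} explains the mechanism. Section \ref{sec3} establishes two estimates: little energy is dissipated in the regions enclosed by fluid of high head, and the wall pressure cannot vary where little energy is dissipated. The theorems are deduced in section \ref{sec4}. A local regularity estimate is proved in the appendix.

\section{The separation mechanism}\label{sec2}

\subsection{The head}
The momentum equation in \eqref{NS} is equivalent to
\begin{equation}\label{gradH}
\na H=\om\na\psi+\nu\na^\perp\om .
\end{equation}
Taking its curl, and then its product with $u$, we find
\begin{equation}\label{transport}
u\cdot\na\om=\nu\Delta\om,\qquad u\cdot\na H=\nu\dv(\om\na\psi)-\nu\om^2 .
\end{equation}
For $t\in\R$, define the energy flux $j_t=(H-t)u-\nu\om\na\psi$. It vanishes on $\pa K$, and for every function $f=f(\psi)$,
\begin{equation}\label{flux}
\dv(f\,j_t)=-\nu f\om^2-\nu f'\om|u|^2 .
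\end{equation}

\subsection{A formal argument}
This paragraph is heuristic, and is not used in the proofs. By \eqref{flux}, the flux $\int(-H)\,d\psi$ through a section of the layer is essentially the energy dissipated upstream. Past the shoulder of the body, it is at least of order $\sqrt\nu$. Diffusion spreads it only over the streamlines $|\psi|\lesssim\sqrt\nu$. Near a rear stagnation point, one would have $-H\le-p\le\eta$ with $\eta$ small, so that the same flux would be $O(\eta\sqrt\nu)$. This contradiction is a version of Prandtl's own explanation.

\medskip
Three difficulties arise for \eqref{NS}. Streamlines may fold or close, so that there is no evolution variable. The pressure converges only in the mean, so that fluid of low head might cross the stagnation region through a thin channel of low pressure. Finally, $H$ may have local maxima on the wall.

We therefore replace the sections of the layer by level curves of $H$. We show that almost all wall points of high pressure are connected to the inflow through fluid of high head. If such points exist at the front and at the rear, a path of high head encloses one shoulder. The enclosed region then receives too little energy to sustain a drop of pressure.

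\medskip
The use of the head in plane steady flows goes back to Gilbarg and Weinberger \cite{GW} and Amick \cite{Am2}. We borrow from Korobkov, Pileckas and Russo \cite{KPR} the idea of integrating its equation between level curves. Proposition \ref{prop2} below can be seen as a viscous and quantitative form of the constancy of the head along a no-slip wall, known for $H^1$ solutions of the Euler equations \cite{Am1,KPR}.

\section{The level sets of the head}\label{sec3}

We fix an admissible sequence, and take $\nu$ small. After a change of scale, $\pa K$ has length $1$. We choose $d_0$ such that $(s,d)$ are smooth coordinates on $\{d\le4d_0\}\cap\overline\Omega$, a set disjoint from $\Sigma$, and we put $\cC=\{d\le d_0\}\cap\overline\Omega$. Extended by zero in $K$, the function $\psi$ is $M$-Lipschitz, so $|\psi|\le Md$.

We fix a smooth cutoff $0\le\theta\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, with $\theta'^2\le C\theta$. Unless otherwise stated, constants depend only on $M$, $N$ and the geometry.

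\subsection{Preliminary bounds}
Let $\Lambda\ge\sqrt\nu$ and $f=\theta(\psi/\Lambda)$. Young's inequality gives
$$|f'\om|\,|u|^2\le\tfrac12f\om^2+C\Lambda^{-2}|u|^2\,\mathbf 1_{|\psi|<2\Lambda}.$$
By \eqref{flux} and (A4), every piecewise smooth region $V\subset\overline\Omega$ satisfies
\begin{equation}\label{balance}
\frac\nu2\int_Vf\om^2\le-\int_{\pa V}f\,j_t\cdot n+\frac{C\nu}{\Lambda}.
\end{equation}
We also use the following estimate, proved in the appendix. For $x\in\overline\Omega$ with $d(x)\le2d_0$,
\begin{equation}\label{local}
|\na u(x)|+|\na p(x)|+|\na H(x)|\le\frac C\nu\,\min\Bigl\{1,\ \|\na u\|_{L^2(B(x,\nu)\cap\Omega)}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem1}
For $\Lambda\ge\sqrt\nu$,
\begin{equation}\label{diss}
\nu\int_{\{|\psi|<\Lambda\}}\om^2\le C\Lambda .
\end{equation}
Moreover,
\begin{equation}\label{gradp}
\int_{\cC\cap\{|\psi|<\sqrt\nu\}}|\na H|^2\le C\nu^{-1/2},\qquad \int_{\pa K}|\pa_sp|^2\le C\nu^{-3/2}.
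\end{equation}
\end{lemma}

\noindent\emph{Proof.} Since $u\cdot n=\pa_\tau\psi$, we have
\begin{equation}\label{mass}
\Bigl|\int_{\Sigma^\pm}f\,u\cdot n\Bigr|\le\int_\R\theta(y/\Lambda)\,dy\le4\Lambda .
\end{equation}
We apply \eqref{balance} with $V=\Omega$ and $t=0$. By (A1), (A2), \eqref{mass} and $|\pa_n\psi|=|u\cdot\tau|$, the boundary term is at most $C\Lambda+C\nu m(\Sigma)$. This gives \eqref{diss}.

Next, set $w=\theta(d/2d_0)\int_0^\psi\theta(y/2\sqrt\nu)\,dy$. This function belongs to $H^2_0(\Omega)$, and equals $\psi$ on $\{d\le2d_0,\ |\psi|\le2\sqrt\nu\}$. By \eqref{diss} and (A4),
$$\int_{\{d<2d_0,\ |\psi|<2\sqrt\nu\}}|\na u|^2\le\|\Delta w\|^2_{L^2}\le C+C\int_{\{|\psi|<4\sqrt\nu\}}\bigl(\om^2+\nu^{-1}|u|^4\bigr)\le C\nu^{-1/2}.$$
To obtain \eqref{gradp}, square \eqref{local}, integrate over $\cC\cap\{|\psi|<\sqrt\nu\}$ or over $\pa K$, and use Fubini's theorem. \hfill$\square$

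\medskip
In particular, the measure
\begin{equation}\label{mu}
\mu(V):=\nu\int_{V\cap\cC\cap\{|\psi|<\sqrt\nu\}}|\om|\,|\na H|\qquad\text{satisfies}\qquad\mu(\Omega)\le C\sqrt\nu .
\end{equation}

\subsection{Hulls and their dissipation}
We call $t$ \emph{generic} if it is a regular value of $H$ and of its restrictions to the smooth pieces of $\pa\Omega$, and is not the value of $H$ at a corner. By Sard's theorem, almost every $t$ is generic. The set $\{H=t\}$ is then a finite union of disjoint smooth loops and of arcs ending transversally on $\pa\Omega$.

Let $t$ be generic, and let $G$ be a connected component of $\{x\in\overline\Omega:H(x)>t\}$. The \emph{hull} of $G$ is the union $V$ of $G$ with those components of $\overline\Omega\setminus G$ that do not meet $\Sigma$. It is connected and relatively open in $\overline\Omega$, and $V\cap\Sigma=G\cap\Sigma$. Its relative boundary $\Gamma$ consists of curves of $\{H=t\}$ that border $G$. Hence
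\begin{equation}\label{normal}
\pa_nH=-|\na H|\quad\text{on }\Gamma,
\end{equation}
where $n$ points out of $V$.

A component $G$ may touch the wall a large number of times. The point of passing to the hull is part ii) of the next lemma.

\begin{lemma}\label{lem2}
\begin{description}
\item[i)] Two hulls at the same level $t$ are nested or disjoint.
\item[ii)] The set $V\cap\pa K$ is empty, is all of $\pa K$, or is a single open arc. In the last case, $s$ has a continuous real determination on $V\cap\cC$.
\end{description}
\end{lemma}

\noindent\emph{Proof.} i) Let $G_1\ne G_2$ have hulls $V_1,V_2$. Suppose that $G_2$ meets $V_1$. Then it lies in $V_1$. Every point outside $V_1$ is joined to $\Sigma$ outside $V_1$, hence outside $G_2$, so that $V_2\subset V_1$. The same holds with the indices exchanged. In the remaining case, the connected set $V_1$ lies in the component of $\overline\Omega\setminus G_2$ that contains $G_1$, and this component is disjoint from $V_2$.

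ii) The sets $V$ and $E=(\overline\Omega\setminus V)\cup(\R^2\setminus\overline D)$ are disjoint and path connected, and they avoid the interior of $K$. By the Jordan curve theorem, four points in cyclic order on $\pa K$ cannot belong alternately to $V$ and to $E$. This gives the three cases. In the last one, $E$ contains a path from $\pa K$ to infinity, so that no loop in $V\cap\cC$ winds around $K$. \hfill$\square$

\medskip
For $t<-\sup_{\Sigma^-}|H|$, we denote by $G(t)$ the component of $\{H>t\}$ that contains $\Sigma^-$. The other components, and their hulls, are called \emph{secondary}.

\begin{proposition}\label{prop1} {\bf (Dissipation in a hull)}
\begin{description}
\item[i)] Every secondary hull $V$ satisfies $\displaystyle\int_V\om^2\le C\bigl(1+m(V)\bigr)$.
\item[ii)] Let $0<\eta\le1/4$. For $\nu$ small enough, there is a generic $t\in(-2\eta,-\eta)$ such that the hull $V$ of $G(t)$ satisfies
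$$\int_{V\cap\{|\psi|<2\sqrt\nu\}}\om^2\le C\,(\eta/\nu)^{1/2},$$
with $C$ independent of $\eta$.
\end{description}
\end{proposition}

\noindent\emph{Proof.} By \eqref{gradH} and \eqref{normal},
\begin{equation}\label{onGamma}
-j_t\cdot n=\nu\om\pa_n\psi=-\nu|\na H|-\nu^2\pa_\tau\om\quad\text{on }\Gamma .
\end{equation}
On $V\cap\Sigma^+$ we have $(H-t)\,u\cdot n\ge0$. On the wall, Lemma \ref{lem2} and \eqref{local} give
\begin{equation}\label{ends}
\Bigl|\int_{V\cap\pa K}\pa_\tau\om\Bigr|\le2\sup_{\pa K}|\om|\le C/\nu .
\end{equation}

\smallskip
i) Here $V\cap\Sigma\subset\Sigma^+$. Integrating \eqref{flux} with $f=1$, we get
$$\nu\int_V\om^2\le C\nu\,m(V)-\nu^2\int_\Gamma\pa_\tau\om .$$
The integral of $\pa_\tau\om$ over the full boundary of $V$ is zero. By \eqref{ends}, the last term is therefore at most $C\nu+\nu m(V)$.

\smallskip
ii) Take $\Lambda=(\nu/\eta)^{1/2}\ge2\sqrt\nu$ and $f=\theta(\psi/\Lambda)$. By the coarea formula and \eqref{diss}, there is a generic $t\in(-2\eta,-\eta)$ such that
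\begin{equation}\label{goodt}
\int_{\{H=t,\ |\psi|<2\Lambda\}}\frac{\om^2}{|\na H|}\le\frac{C\Lambda}{\nu\eta}.
\end{equation}
We estimate the boundary term in \eqref{balance}. By (A2) and \eqref{mass}, the contribution of $V\cap\Sigma$ is at most
$$4\Lambda\Bigl(2\eta+\sup_{\Sigma^-}|H|\Bigr)+C\nu m(\Sigma)=8\eta\Lambda+o(\sqrt\nu).$$
By \eqref{onGamma}, the contribution of $\Gamma$ equals
$$-\nu^2\int_\Gamma\pa_\tau(f\om)+\int_\Gamma\Bigl(\nu^2\om f'\pa_\tau\psi-\nu f|\na H|\Bigr).$$
As in i), the first integral can be transferred to $V\cap\pa K$, where $f=1$, and to $V\cap\Sigma$. Since $\Sigma$ is a closed curve, the latter part can be transferred to $\Sigma\setminus V\subset\Sigma^+$. The first term is thus at most $C\nu+C\nu m(\Sigma)=o(\sqrt\nu)$.

In the second integral, Young's inequality bounds the integrand by $C\nu^3\Lambda^{-2}\om^2|\na H|^{-1}\mathbf 1_{|\psi|<2\Lambda}$. By \eqref{goodt}, this integral is at most $C\nu^2/(\eta\Lambda)=o(\sqrt\nu)$. Altogether,
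$$\nu\int_Vf\om^2\le C\Bigl(\eta\Lambda+\frac\nu\Lambda\Bigr)+o(\sqrt\nu)=2C\sqrt{\eta\nu}+o(\sqrt\nu).\eqno\square$$

\subsection{Variation of the pressure along the wall}
We now show that a variation of the wall pressure requires dissipation.

Let $\Phi\in C^\infty(\R)$ and $\gamma>0$. Let $V$ be any relatively open subset of $\overline\Omega$ such that
\begin{equation}\label{margin}
\operatorname{dist}\bigl(H(x),\supp\Phi\bigr)\ge\gamma\quad\text{on the relative boundary of }V.
\end{equation}
Then $\Phi(H)\mathbf 1_V$ is smooth on $\overline\Omega$. For $\nu\le\ell\le1$, a \emph{test function of scale $\ell$} is a smooth function $\chi$ on $V\cap\cC$, vanishing for $d\ge d_0/2$, such that
$$\pa_n\chi=0\ \text{ on }\pa K,\qquad|\na^k\chi|\le C_0\ell^{1-k}\ \ (k=0,1,2),\qquad|\supp\chi|\le C_0\ell^2 .$$
Here the support is taken in $V\cap\cC$.

Our main example arises when $V\cap\pa K$ is an arc of length at most $\ell$, and $s$ has a continuous determination on $V\cap\cC$. We then place the origin of $s$ at an end of the arc, and take
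\begin{equation}\label{chi}
\chi=s\,\theta(s/\ell)\,\theta\bigl(4d/(d_0\ell)\bigr),\qquad\text{so that }\pa_s\chi=1\text{ on }V\cap\pa K .
\end{equation}

Finally, we set $\lambda=\sqrt{\nu\ell}\in[\nu,\sqrt\nu]$, and
$$S=\bigl\{x\in\supp\chi:\ H\in\supp\Phi,\ |\psi|<\lambda\bigr\},\qquad A=\int_S|u|^2,\qquad W=\int_{V\cap\{|\psi|<2\lambda\}}\om^2 .$$

\begin{proposition}\label{prop2} {\bf (Bernoulli law at the wall)}

\smallskip\noindent
With a constant $C$ that also depends on $\Phi$, $\gamma$ and $C_0$,
\begin{equation}\label{bern}
\Bigl|\int_{V\cap\pa K}\Phi(p)\,\pa_s\chi\Bigr|\le C\Bigl((WA)^{1/2}+\lambda W+\nu W^{1/2}+\mu(V)\Bigr).
\end{equation}
For the test function \eqref{chi}, one has moreover
\begin{equation}\label{Aloc}
A\le C\lambda\ell\,\bigl(1+\|\om\|_{L^2(V)}\bigr).
\end{equation}
\end{proposition}

\noindent\emph{Proof. Step 1.} We first control $\na H$ by the vorticity inside $V$. Let $V'$ be the set of points of $V\cap\cC$ with $d>0$ and $\operatorname{dist}(H,\supp\Phi)\le\gamma/2$. Set $\rho(x)=\kappa\min(\nu,d(x))$, with $\kappa\le1/(2M)$. By \eqref{local} and \eqref{margin}, if $\kappa$ is small in terms of $\gamma$, the ball $B(x,\rho(x))$ lies in $V$ for all $x\in V'$. On this ball, $|\psi-\psi(x)|\le\nu/2$.

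Rescaled to the unit ball, the first equation in \eqref{transport} has a drift bounded by $1$. Interior elliptic estimates give
$$|\om(x)|+\rho|\na\om(x)|\le C\rho^{-1}\|\om\|_{L^2(B(x,\rho))}.$$
We insert this in \eqref{gradH}, square and integrate. Since $\rho(y)$ and $\rho(x)$ are comparable for $y\in B(x,\rho(x))$, Fubini's theorem yields
\begin{equation}\label{whitney}
\int_{V'}\min(1,d/\nu)^2|\na H|^2\le C\int_V\om^2,\qquad\int_{V'\cap\{\lambda/2\le|\psi|\le\lambda\}}|\na H|^2\le CW .
\end{equation}
For the second bound, we used that $d\ge\nu/(2M)$ where $|\psi|\ge\lambda/2$.

\medskip
\emph{Step 2.} Let $g=\theta(2\psi/\lambda)$. We write $\Phi,\Phi',\Phi''$ for these functions evaluated at $H$ and multiplied by $\mathbf 1_V$. They vanish near the relative boundary of $V$. Green's formula and \eqref{gradH} give
$$\pm\int_{V\cap\pa K}\Phi(p)\,\pa_s\chi=\int\na^\perp\chi\cdot\na(g\Phi)=T_1+T_2+T_3,$$
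where
$$T_1=\int g\Phi'\om\,\na^\perp\chi\cdot\na\psi,\qquad T_2=\nu\int g\Phi'\,\na\chi\cdot\na\om,\qquad T_3=-\int g'\Phi\,u\cdot\na\chi .$$
Clearly $|T_1|\le C(WA)^{1/2}$. As $\pa_n\chi=0$ on the wall,
$$T_2=-\nu\int\om\,\Bigl(g\Phi'\Delta\chi+g'\Phi'\,\na\psi\cdot\na\chi+g\Phi''\,\na H\cdot\na\chi\Bigr),$$
so that
$$|T_2|\le C\Bigl(\nu W^{1/2}+\frac\nu\lambda(WA)^{1/2}+\mu(V)\Bigr).$$
For $T_3$, we use $\dv(g'u)=0$, then the second equation in \eqref{transport}:
\begin{align*}
T_3&=\int\chi g'\Phi'\,u\cdot\na H\\
&=-\nu\int\om\na\psi\cdot\Bigl(g'\Phi'\na\chi+\chi g''\Phi'\na\psi+\chi g'\Phi''\na H\Bigr)-\nu\int\chi g'\Phi'\om^2 .
\end{align*}
By (A1) and the second bound in \eqref{whitney},
$$|T_3|\le C\Bigl(\frac\nu\lambda+\frac{\nu\ell}{\lambda^2}\Bigr)(WA)^{1/2}+C\,\frac{\nu\ell}\lambda\,W .$$
Since $\nu\le\lambda$ and $\nu\ell=\lambda^2$, this proves \eqref{bern}.

\medskip
\emph{Step 3.} Let $\Phi_1\ge0$ be smooth, equal to $1$ on $\supp\Phi$, and supported within distance $\gamma/2$ of this set. The function
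$$\zeta=\Phi_1(H)\,\mathbf 1_V\,\theta(s/2\ell)\,\theta\bigl(2d/(d_0\ell)\bigr)$$
equals $1$ on $S$, and its support has area $O(\ell^2)$. Let $F=\max(-\lambda,\min(\psi,\lambda))$. Then $|F|\le M\lambda\min(1,d/\nu)$, and
$$A\le\int\zeta\,\na F\cdot\na\psi=-\int F\,(\zeta\om+\na\zeta\cdot\na\psi)\le C\lambda\ell\,\|\om\|_{L^2(V)}+C\lambda\ell+C\ell\,\|F\na H\|_{L^2(V')}.$$
The first bound in \eqref{whitney} now gives \eqref{Aloc}. \hfill$\square$

\section{Proof of separation}\label{sec4}

\subsection{High pressure comes from upstream}
The next statement is our substitute for a maximum principle for $H$ at the wall.

\begin{proposition}\label{prop3}
Assume that the wall pressures of an admissible sequence converge weakly-$*$ to a non-constant function $q$. Then, for all $a<b<0$, the length of the set
$$\{x\in\pa K:\ p(x)>b\}\setminus G(a)$$
tends to zero with $\nu$.
\end{proposition}

\noindent\emph{Proof.} Let $\gamma=(b-a)/4$. Choose generic levels $t=t_\nu\in(a,a+\gamma)$ with $t_\nu\to a$. As $G(t)\subset G(a)$, the set in question is covered by the secondary hulls at level $t$.

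\medskip
\emph{Step 1. For small $\nu$, no secondary hull contains $\pa K$.} Suppose that some secondary hull $V$ does, along a subsequence. Given $\varepsilon>0$, pick $\Phi$ vanishing on $[a-2\varepsilon,a+2\varepsilon]$, with $|\Phi(h)-(h-a)|\le3\varepsilon$ for all $h$. Then \eqref{margin} holds for small $\nu$, with margin $\varepsilon$.

We apply \eqref{bern} with $\ell=1$ and $\chi=\chi_0(s)\,\theta(4d/d_0)$, where $\chi_0\in C^\infty(\pa K)$ is arbitrary. We have $W=o(\nu^{-1/2})$ by Proposition \ref{prop1} i) and (A3), and $A\le N\sqrt\nu$ by (A4). With \eqref{mu}, the right-hand side of \eqref{bern} tends to $0$. Letting $\nu\to0$ and then $\varepsilon\to0$, we get $\int_{\pa K}q\,\chi_0'=0$. So $q$ is constant, contrary to our assumption.

\medskip
\emph{Step 2.} Let $V_i$ be the maximal secondary hulls that meet $\pa K$. By Lemma \ref{lem2} and Step 1, they are disjoint, and each $I_i=V_i\cap\pa K$ is an arc with $p=t$ at its ends. The lengths $\ell_i$ of these arcs satisfy $\sum\ell_i\le1$.

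Fix a smooth $0\le\Phi\le1$, equal to $0$ on $(-\infty,a+2\gamma]$ and to $1$ on $[b,+\infty)$. Then \eqref{margin} holds for each $V_i$. It is enough to prove that $\sum_i\int_{I_i}\Phi(p)\to0$. We split the sum into three groups.

\begin{enumerate}
\item \emph{Hulls with $m(V_i)>1$.} We use \eqref{bern} and \eqref{chi} with $\ell=1$. By Proposition \ref{prop1} i), both $W_i$ and $W_i^{1/2}$ are at most $Cm(V_i)$. Also, $\sum A_i\le N\sqrt\nu$. By the Cauchy--Schwarz inequality, this group contributes at most
$$C\Bigl(\bigl(\sqrt\nu\,m(\Sigma)\bigr)^{1/2}+\sqrt\nu\,m(\Sigma)+\mu(\Omega)\Bigr)=o(1).$$

\item \emph{Hulls with $m(V_i)\le1$ and $\ell_i>\nu^{7/8}$.} Now $\int_{V_i}\om^2\le C$. We use \eqref{bern} and \eqref{Aloc} with $\ell=\ell_i$, and obtain
$$\int_{I_i}\Phi(p)\le C\Bigl(\ell_i\,(\nu/\ell_i)^{1/4}+\mu(V_i)\Bigr).$$
This group contributes $O(\nu^{1/32})$.

\item \emph{Hulls with $m(V_i)\le1$ and $\ell_i\le\nu^{7/8}$.} If $\Phi(p)$ is not identically zero on $I_i$, then $p$ varies by at least $\gamma$ on this arc, whence $\gamma^2\le\ell_i\int_{I_i}|\pa_sp|^2$. By \eqref{gradp}, the total length of such arcs is at most
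$$\gamma^{-2}\,\nu^{7/4}\int_{\pa K}|\pa_sp|^2=O(\nu^{1/4}).$$
\end{enumerate}
The proposition follows. \hfill$\square$

\subsection{Proof of Theorem \ref{th2}}
We may assume that $\delta\le1$, and we take $\eta\le\delta/16$. If $q$ is constant, then $q>-\eta$ and there is nothing to prove. Assume that it is not.

\medskip
There are a number $b\in(-\eta,0)$ and sets $E_k\subset J_k$, $k=1,2$, of positive measure, on which the average of $q$ exceeds $b$. By weak-$*$ convergence and (A1), the length of $E_k\cap\{p>b\}$ is bounded from below as $\nu\to0$. By Proposition \ref{prop3}, $G(-\eta)$ meets both $J_1$ and $J_2$ for small $\nu$. So does the larger set $G(t)$, where $t\in(-2\eta,-\eta)$ is the level given by Proposition \ref{prop1} ii).

\medskip
Join a point of $J_1$ to a point of $J_2$ by a simple path in $G(t)$ that touches $\pa\Omega$ only at its ends. These ends cut $\pa K$ into two open arcs. One of them, say $I'$, bounds together with the path a Jordan domain contained in $\Omega$. Let $V$ be the union of this domain with $I'$. It has the following properties.
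\begin{itemize}
\item The arc $I'$ contains a component $I$ of $\pa K\setminus(J_1\cup J_2)$. After extraction, $I$ does not depend on $\nu$.
\item The relative boundary of $V$ is the path, on which $H>-2\eta\ge-\delta/8$.
\item No loop in $V$ winds around $K$, so $s$ has a continuous determination on $V\cap\cC$.
\item A component of $\overline\Omega\setminus G(t)$ that meets $V$ cannot cross the path, and so does not reach $\Sigma$. Hence $V$ lies in the hull of $G(t)$.
\end{itemize}

Choose a smooth $\Phi\ge0$, depending only on $\delta$, supported in $(-\infty,-\delta/4]$, and such that $\Phi(h)\ge\max(-h,0)-\delta/2$. Condition \eqref{margin} holds with $\gamma=\delta/8$. We apply \eqref{bern} with $\ell=1$ and the test function \eqref{chi}. By Proposition \ref{prop1} ii) and (A4),
$$W\le C(\eta/\nu)^{1/2},\qquad A\le N\sqrt\nu .$$
Therefore
$$\int_I\Phi(p)\le\int_{I'}\Phi(p)\le C_\delta\,\eta^{1/4}+o(1),$$
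where $C_\delta$ does not depend on $\eta$. By convexity,
$$\int_I\max(-q,0)\le\liminf_{\nu\to0}\int_I\max(-p,0)\le\frac\delta2+C_\delta\,\eta^{1/4}.$$
It remains to fix $\eta$ so that $C_\delta\,\eta^{1/4}\le\delta/2$. \hfill$\square$

\subsection{Proof of Theorem \ref{th1}}
If either statement fails, there is a subsequence along which $(u,p)\to(P,p_P)$ in $L^2(\Omega)$, and along which
\begin{equation}\label{alt}
\|\om\|_{L^1}\le C\qquad\text{or}\qquad\|u-P\|^2_{L^2}\le C\sqrt\nu .
\end{equation}
We show that this subsequence is admissible, and then that it contradicts Theorem \ref{th2}.

\medskip
\emph{Step 1. Conditions (A1)--(A3).} Condition (A1) is assumed. In setting (a), let $D$ be the rectangle and $\Sigma^-$ the inlet. Then (A2) holds and $m=0$.

In setting (b), let $\xi$ be smooth and compactly supported in the interior of $\Omega$. By \eqref{flux} and Young's inequality,
$$\nu\int\xi^2\om^2=\int\na(\xi^2)\cdot j_0\le C_\xi\bigl(\|H\|_{L^1}+\nu\bigr)+\frac\nu2\int\xi^2\om^2 .$$
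As $H\to0$ in $L^1$, we find that $\sqrt\nu\,\om\to0$ in $L^2_{loc}$. Testing the vorticity equation against $\xi^2\om$ gives
$$\nu\int\xi^2|\na\om|^2\le C_\xi\int_{\supp\xi}\om^2 ,$$
so that $\nu\na\om\to0$ in $L^2_{loc}$. Thus the integral of $|\om|+\nu|\na\om|$ over $\{R\le|x|\le2R\}$ is $o(\nu^{-1/2})$. The same is then true of its integral over some circle $|x|=r_\nu$, $R\le r_\nu\le2R$. Conditions (A2) and (A3) hold with $D=B_{r_\nu}$.

\medskip
\emph{Step 2. Condition (A4).} We work in $D\setminus K$. Let $F=\max(-\lambda,\min(\psi,\lambda))$, and let
$$\mathcal A=\int_{\{|\psi|<\lambda\}}|u|^2=\int\na F\cdot\na\psi .$$
On one hand,
$$\mathcal A=\int_\Sigma F\,\pa_n\psi-\int F\om\le C\lambda\,\bigl(1+\|\om\|_{L^1}\bigr).$$
On the other hand, $P=\na^\perp\psi_P$ with $\psi_P$ harmonic, and
$$\mathcal A=\int_\Sigma F\,\pa_n\psi_P+\int\na F\cdot\na(\psi-\psi_P)\le C\lambda+\mathcal A^{1/2}\,\|u-P\|_{L^2}.$$
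In both cases of \eqref{alt}, we obtain $\mathcal A\le N\lambda$ for $\lambda\ge\sqrt\nu$.

\medskip
\emph{Step 3. The wall pressure.} Let $X$ be a smooth vector field, supported in $\cC$ and normal to $\pa K$. Since $\pa_nu$ is tangent to $\pa K$, the equations give
$$\int_{\pa K}p\,X\cdot n=\int\bigl(p\,\dv X+u\otimes u:\na X+\nu\,u\cdot\Delta X\bigr).$$
The same identity holds for $(P,p_P)$ with $\nu=0$. Hence the wall pressures converge weakly-$*$ to $q=-|P|^2/2$.

Let $z_1\ne z_2$ be zeros of $P$ on $\pa K$. The holomorphic function $P_1-iP_2$ cannot vanish on a whole boundary arc. So there is $\delta>0$ such that $\int|q|\ge3\delta$ on each of the two arcs that join $z_1$ to $z_2$. Let $J_1,J_2$ be disjoint closed arcs around $z_1,z_2$, short enough that $\int_{J_1\cup J_2}|q|\le\delta$. For every $\eta>0$, each $J_k$ contains an interval on which $q>-\eta$. Yet $\int_I|q|\ge2\delta$ for both components $I$ of $\pa K\setminus(J_1\cup J_2)$. This contradicts Theorem \ref{th2}. \hfill$\square$

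\section*{Appendix: Regularity at the viscous scale}

We prove \eqref{local}. We use the classical local estimate for the steady Stokes system, see \cite{GiMo} and \cite[Chapter IV]{Ga}.

\medskip\noindent
\emph{Let $O_r$ be a disc of radius $r$ contained in a smooth domain, or the intersection of this domain with a small disc centered on its boundary. Let $(v,\pi)$ be smooth on $\overline{O_r}$, with
$$-\Delta v+\na\pi=\dv F,\qquad\dv v=0,$$
and with $v=0$ on the boundary of the domain. Then, for $r'<r$, $k\ge0$ and $2\le\sigma<\infty$,
$$\|\na v\|_{W^{k,\sigma}(O_{r'})}+\inf_{c\in\R}\|\pi-c\|_{W^{k,\sigma}(O_{r'})}\le C\bigl(\|v\|_{L^2(O_r)}+\|F\|_{W^{k,\sigma}(O_r)}\bigr).$$}

Set $U(y)=u(x+\nu y)$ and $\pi(y)=p(x+\nu y)$. This pair solves \eqref{NS} with viscosity $1$, and $|U|\le M$. The rescaled wall becomes flat in every $C^k$ norm as $\nu\to0$, so the constants below are uniform. We distinguish two cases.
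\begin{itemize}
\item If $d(x)\ge\nu/4$, we work in the disc $O$ of radius $1/4$ centered at $0$, and we let $v$ be $U$ minus its mean on $O$.
\item If $d(x)<\nu/4$, we work in the fluid part $O$ of the disc of radius $1/2$ centered at the nearest point of the wall, and we let $v=U$.
\end{itemize}
In both cases $O$ lies in the unit disc, and Poincar\'e's inequality gives
$$\|v\|_{L^2(O)}\le C\min\bigl\{1,\ \|\na U\|_{L^2(O)}\bigr\}.$$

The field $v$ solves the Stokes system with $F=-U\otimes v$. We apply the above estimate on a decreasing sequence of discs containing $0$, with $(k,\sigma)=(0,2)$, $(0,4)$, $(1,4)$, $(2,4)$ in turn. At each stage, the previous bound and Sobolev's embedding control $v$ by $C\|v\|_{L^2(O)}$, and $U$ by a constant, in the norms needed to estimate $F$. As $W^{2,4}\subset C^1$, we arrive at
$$|\na U(0)|+|\na\pi(0)|\le C\,\|v\|_{L^2(O)} .$$
The Dirichlet integral is scale invariant in the plane, so this is \eqref{local} for $\na u$ and $\na p$. The bound on $\na H$ follows from $|\na H|\le|\na p|+M|\na u|$.

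\end{document}
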